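\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\nolinebreak\hfill$\Box$\par\medskip}
\newcommand{\qedef}{\nolinebreak\hfill$\triangle$}
\newcommand{\qee}{\nolinebreak\hfill$\Diamond$}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ut}{\tilde U}

\begin{document}

\noindent{\large\sc On convex polytopes as moment images of quasifolds}\\
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} {\small A theorem of Prato realizes every simple
convex polytope as the moment image of a quasitorus action on a compact
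symplectic quasifold of twice its dimension. We give a short proof: cover the
polytope by simplices with a common interior point, and glue quotients of
complex projective space along one open set. The resulting quasifold is
connected, and the polytope need not be simple. For simple polytopes we also
construct Prato's own quasifold without symplectic reduction.}\\

\noindent{\sc Sur les polytopes convexes comme images moment de
quasi-vari\'et\'es}\\

\noindent{\bf R\'esum\'e.} {\small Nous donnons une preuve courte du
th\'eor\`eme de r\'ealisation de Prato, en recollant des quotients de l'espace
projectif complexe le long d'un m\^eme ouvert. La quasi-vari\'et\'e obtenue est
compacte et connexe, et le polytope n'a pas besoin d'\^etre simple. Dans le cas
simple, nous retrouvons aussi la quasi-vari\'et\'e de Prato sans r\'eduction
symplectique.}

\subsection*{Introduction}

The moment image of a Hamiltonian torus action on a compact connected
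symplectic manifold is a rational convex polytope \cite{a,gs}. Delzant
\cite{d} determined which polytopes arise from effective actions of a torus of
half the dimension, and recovered the manifold from the polytope by symplectic
reduction. Lerman and Tolman \cite{lt} did the same for orbifolds. Prato
removed the rationality condition by introducing quasifolds and quasitori. She
showed that every simple convex polytope of dimension $n$ is the moment image
of an effective Hamiltonian action of an $n$-dimensional quasitorus on a compact
symplectic quasifold of dimension $2n$
(\cite[Th\'eor\`eme 11]{p0}, \cite[Theorem 3.3]{p1}). Her proof uses the slice
theorem to extend reduction to nonclosed subgroups of a torus, and then carries
out Delzant's construction. The later treatments that we know of
\cite{bp,rz,h} also obtain the space as a quotient of a manifold of higher
dimension.

We deduce the theorem from the example of $\CP^n$, whose moment image is a
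simplex. Two observations suffice. First, finitely many lattices always lie in a
common quasilattice, so a single quasitorus serves for finitely many simplices.
Second, quasifolds need not be Hausdorff, so they can be glued along open
subsets. The whole proof consists of Proposition~\ref{simplex} and
Theorem~\ref{main}. It needs no slices, no reduction by nonclosed groups and no
formulas for changes of charts. It gives a connected quasifold, and it applies
to every convex polytope.

This quasifold is in general different from Prato's, because a fibre of its
moment map may contain several orbits (Example~\ref{two}). We therefore add a
second, independent construction for simple polytopes (Theorem~\ref{toric}).
It gives her space, for every choice of normals and quasilattice, using only
polar coordinates.

Gluing toric pieces without a separation condition is familiar from the theory
of toric prevarieties \cite{ah}. The charts of Proposition~\ref{simplex} are
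quotients of linear torus actions by discrete subgroups, as in the quasilinear
models of \cite{p1}. Nonsimple polytopes were realized by Battaglia \cite{b}
with spaces stratified by quasifolds. The classification results of
\cite{rz,h} concern more restrictive classes of spaces than the quasifolds of
\cite{p0,p1}.

The second construction is closer to earlier work. Collapsing the boundary of
the product of a polytope and a torus is classical \cite{dj,l,kl}. The vertex
charts are those found on the reduced space by Battaglia and Prato \cite{bp},
who also lift overlaps to universal covers. Duistermaat and Pelayo \cite{dp}
describe Delzant manifolds by gluing such charts, and algebraic toric
quasifolds are built by gluing in \cite{bp2}. What we add there is that the
atlas and its compatibility follow from one description of the fibres of the
polar coordinate map.

\subsection*{Definitions and results}

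We use the notions of \cite{p0,p1}, and we use none of the results of those
papers. Throughout, $\dd$ is a real vector space of dimension $n\geq1$, and
polytopes in $\dd^*$ have dimension $n$.

\begin{defn}[Model]{\rm
Let a discrete group $\Gamma$ act smoothly, not necessarily properly, on a
connected manifold $\ut$. The orbit space $\ut/\Gamma$ is a {\em model} if the
points with trivial stabilizer form a connected dense set. If $\ut$ is not
simply connected, one replaces it by its universal cover, and $\Gamma$ by the
group of all lifts of its elements. A {\em diffeomorphism of models} is a map
induced by a diffeomorphism of these simply connected manifolds that is
equivariant for an isomorphism of the groups.}\qedef
\end{defn}
It is enough to check freeness on some connected dense subset, since any set
containing such a subset is itself connected and dense.

\begin{defn}[Symplectic quasifold]{\rm
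A {\em quasifold} of dimension $2n$ is a topological space with an open cover
by {\em charts} $U_\alpha$. Each chart is identified homeomorphically with a
model $\ut_\alpha/\Gamma_\alpha$, where $\ut_\alpha\subset\R^{2n}$ is open,
connected and simply connected. On nonempty overlaps, the changes of charts
must be diffeomorphisms of models. A {\em symplectic form} consists of
$\Gamma_\alpha$-invariant symplectic forms on the $\ut_\alpha$ that correspond
under the lifted changes of charts.}\qedef
\end{defn}
No separation axiom is imposed, and compact means that every open cover has a
finite subcover. A continuous map is smooth if it lifts locally to smooth maps
in charts.

\begin{defn}[Quasitorus, Hamiltonian action]{\rm
A {\em quasilattice} is a finitely generated subgroup $Q\subset\dd$ that spans
$\dd$. The group $D=\dd/Q$ is then a {\em quasitorus} with {\em quasi-Lie
algebra} $\dd$. A smooth action of $D$ on a symplectic quasifold $(M,\omega)$
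is {\em Hamiltonian} if it preserves $\omega$ and has a {\em moment map}. This
is a smooth invariant map $\Phi\colon M\to\dd^*$ such that
$\iota(X_M)\omega=d\langle\Phi,X\rangle$ for all $X\in\dd$, where $X_M$ is the
vector field generated by $X$.}\qedef
\end{defn}
In our constructions, the action of $D$ on each chart is induced by a
Hamiltonian action of $\dd$ on $\ut_\alpha$ that commutes with $\Gamma_\alpha$
and whose moment map lifts $\Phi$. Such an action of $D$ is smooth and
Hamiltonian. Indeed, the action of $\dd$ supplies the required lifts, and
continuity holds because $\dd\times\ut_\alpha\to D\times U_\alpha$ is an open
surjection.

Given a basis $Y_1,\dots,Y_n$ of $\dd$, write $\theta=\sum\theta_jY_j$. The
canonical symplectic form
$$\Omega=\sum_j d\theta_j\wedge d\langle x,Y_j\rangle,
\qquad (x,\theta)\in\dd^*\times\dd,$$
does not depend on the basis. The action of $\dd$ by translation in $\theta$
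has moment map $x$. On a complex coordinate space we use the form
$\omega_0=\frac1{2\pi i}\sum dz_j\wedge d\bar z_j$. In polar coordinates,
\begin{equation}\label{polar}
\omega_0=\sum_j d\theta_j\wedge da_j,\qquad z_j=\sqrt{a_j}\,e^{2\pi i\theta_j}.
\end{equation}
We give $\CP^n$ the multiple of the Fubini--Study form whose pullback to the
unit sphere of $\C^{n+1}$ is the restriction of $\omega_0$.

Let $\sigma\subset\dd^*$ be an $n$-simplex with vertices $p_0,\dots,p_n$,
barycentric coordinates $a_0,\dots,a_n$ and interior $\sigma^\circ$. The linear
parts $Y_1,\dots,Y_n$ of $a_1,\dots,a_n$ form a basis of $\dd$. Let $L_\sigma$
be the lattice they generate.

\begin{prop}[Simplex]\label{simplex}
Let $Q$ be a quasilattice containing $L_\sigma$. Then
$\Gamma_\sigma=Q/L_\sigma$ acts on $\CP^n$, and
$M_\sigma=\CP^n/\Gamma_\sigma$ is a compact connected symplectic quasifold with
a Hamiltonian action of $D=\dd/Q$ and moment image $\sigma$. The part of
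$M_\sigma$ over $\sigma^\circ$ is $\sigma^\circ\times D$, with form $\Omega$,
action by translation and moment map $x$.
\end{prop}
\pf Let $\theta\in\dd$ act on $\CP^n$ by multiplying $z_j$ by
$e^{2\pi i\theta_j}$ for $1\le j\le n$. This action is symplectic and has
kernel $L_\sigma$. The invariant map
$$\Phi_\sigma[z]=\frac{\sum_{j=0}^n|z_j|^2p_j}{\sum_{j=0}^n|z_j|^2}$$
has image $\sigma$. The set
$V=\Phi_\sigma^{-1}(\sigma^\circ)=\{z_0\cdots z_n\ne0\}$ is connected and
dense, and
\begin{equation}\label{aa}
(x,\theta)\longmapsto
\big[\sqrt{a_0(x)}:\sqrt{a_1(x)}\,e^{2\pi i\theta_1}:\dots:
\sqrt{a_n(x)}\,e^{2\pi i\theta_n}\big]
\end{equation}
is an equivariant diffeomorphism $\sigma^\circ\times(\dd/L_\sigma)\to V$. It
pulls $\Phi_\sigma$ back to $x$ and, by (\ref{polar}), the symplectic form back
to $\Omega$. So $\Phi_\sigma$ is a moment map on $V$, and by continuity on
$\CP^n$. Moreover $\Gamma_\sigma$ acts freely on $V$, and
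$V/\Gamma_\sigma=\sigma^\circ\times D$.

The affine charts $A_j=\{z_j\ne0\}\cong\C^n$ are $\dd$-invariant and contain
$V$, so the $A_j/\Gamma_\sigma$ are models covering $M_\sigma$. For $j\ne k$,
the universal cover of $A_j\cap A_k\cong\C^{n-1}\times\C^*$ contains the
preimage $(\C^*)^{n-1}\times\C$ of $V$ as a connected dense subset, on which
the lifted group acts freely. Thus the overlap is a model, and the change of
charts lifts to the identity of this cover. The form, the action and the moment
map all descend from $\CP^n$, and $M_\sigma$ is compact and connected because
$\CP^n$ is.\qed

We can now prove Prato's theorem, with connectedness added to the conclusion
and simplicity removed from the hypothesis.

\begin{thm}\label{main}
Every convex polytope $\Delta\subset\dd^*$ is the moment image of an effective
Hamiltonian action of a quasitorus $D=\dd/Q$ on a compact connected symplectic
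quasifold $M$ of dimension $2n$.
\end{thm}
\pf Fix an interior point $o$ of $\Delta$, and triangulate the facets into
$(n-1)$-simplices $\tau_1,\dots,\tau_m$. Let $o_k$ be the point where the ray
from the barycentre of $\tau_k$ through $o$ leaves $\Delta$. The $n$-simplex
$\sigma_k=\operatorname{conv}(\tau_k,o_k)$ lies in $\Delta$ and has $o$ in its
interior. It contains $\operatorname{conv}(\tau_k,o)$, so the $\sigma_k$ cover
$\Delta$. The set $B=\bigcap_k\sigma_k^\circ$ is open, convex and nonempty.

Put $Q=L_{\sigma_1}+\dots+L_{\sigma_m}$ and $D=\dd/Q$. By
Proposition~\ref{simplex}, each $M_{\sigma_k}$ contains $B\times D$ as an open
subset. Let $M$ be the disjoint union of the $M_{\sigma_k}$ with these $m$
copies of $B\times D$ identified. Each $M_{\sigma_k}$ embeds in $M$ as an open
subset, and we give $M$ the charts of all the pieces.

Two charts from the same piece are compatible by Proposition~\ref{simplex}. Two
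charts from different pieces overlap exactly in $B\times D$. In a chart of
$M_{\sigma_k}$, the preimage of this overlap is $B\times(\dd/L_{\sigma_k})$, by
(\ref{aa}). Its universal cover is $B\times\dd$, the lifted group is $Q$ acting
freely by translations, and the lifted form is $\Omega$. None of these depends
on $k$. The change of charts therefore lifts to the identity of $B\times\dd$,
and $M$ is a symplectic quasifold.

The actions and moment maps of the pieces agree on $B\times D$. They define a
Hamiltonian action on $M$, with moment image $\bigcup_k\sigma_k=\Delta$. This
action is free on $B\times D$, hence effective. Finally, $M$ is a finite union
of compact connected sets with a common point, so it is compact and
connected.\qed

\begin{ex}[Two spheres]\label{two}{\rm
Apply the same gluing to the cover of $[0,1]$ by $[0,\frac23]$ and
$[\frac13,1]$. Here $Q=\frac32\Z$, and $M$ consists of two spheres glued along
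an open band. The fibre over $\frac23$ has two orbits: a pole of the first
sphere and a circle of the second.}\qee
\end{ex}

The proof of Prato's theorem is complete at this point. The rest of the note
shows that, for a simple polytope, one can also make every fibre a single
orbit without using reduction.

Let $\Delta=\{\ell_1\ge0,\dots,\ell_r\ge0\}$ be simple, with one affine
function $\ell_j(x)=\langle x,X_j\rangle-\lambda_j$ for each facet. Let $Q$ be
any quasilattice containing $X_1,\dots,X_r$. For $x\in\Delta$ put
$$I(x)=\{j:\ell_j(x)=0\},\qquad
\dd_x=\sum_{j\in I(x)}\R X_j,\qquad L_x=\sum_{j\in I(x)}\Z X_j.$$
Simplicity says that $(X_j)_{j\in I(v)}$ is a basis of $\dd$ for every vertex
$v$ \cite[Section 2.5]{z}. Define, with the quotient topology,
$$M_\Delta=(\Delta\times\dd)/\!\sim,\qquad
(x,\theta)\sim(x,\theta')\iff\theta-\theta'\in Q+\dd_x.$$
For $p\in\Delta$, the set $\Delta_p=\{x\in\Delta:I(x)\subset I(p)\}$ is convex
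and open in $\Delta$. Let $U_p$ be the open subset of $M_\Delta$ over it. The
sets $U_v$, for $v$ a vertex, cover $M_\Delta$, and
$U_v\cap U_w=U_{(v+w)/2}$.

Fix a vertex $v$ and a point $p\in\Delta_v$. Put $K=I(p)$ and
$J=I(v)\setminus K$, and write $\theta=\sum_{j\in I(v)}\theta_jX_j$. Define
$c_{v,p}\colon\Delta_p\times\dd\to\C^K\times(\R^2)^J$ by
$$c_{v,p}(x,\theta)=\Big(\big(\sqrt{\ell_k(x)}\,e^{2\pi i\theta_k}\big)_{k\in K},\
\big(\ell_j(x),\theta_j\big)_{j\in J}\Big).$$
This map is equivariant if $\dd$ acts on the target by rotating the complex
coordinates and translating the $\theta_j$, $j\in J$.

\begin{lem}[Polar coordinates]\label{coords}
The image $\ut_{v,p}$ of $c_{v,p}$ is open and contractible. The fibres of
$c_{v,p}$ are the sets $\{x\}\times(\theta+L_p+\dd_x)$, which do not depend on
$v$. The space $\ut_{v,p}/(Q/L_p)$ is a model, and $c_{v,p}$ identifies it
homeomorphically with $U_p$.
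\end{lem}
\pf For $u=(z_k,a_j,\theta_j)$, let $x(u)\in\dd^*$ be the solution of
$\ell_k(x)=|z_k|^2$ for $k\in K$ and $\ell_j(x)=a_j$ for $j\in J$. It is a
polynomial in $u$. The image of $c_{v,p}$ is defined by $\ell_h(x(u))>0$ for
all $h\notin K$, so it is open. For $0\le t\le1$ put
$$u_t=\big(\sqrt t\,z_k,\ ta_j+(1-t)\ell_j(p),\ t\theta_j\big).$$
Then $x(u_t)=tx(u)+(1-t)p\in\Delta_p$, so this homotopy contracts the image to
a point.

The value of $c_{v,p}$ determines $x$, the $\theta_j$ for $j\in J$, and the
$\theta_k$ modulo $\Z$ for $k\in K\setminus I(x)$. It determines nothing else,
which gives the fibres. In particular $Q/L_p$ acts on $\ut_{v,p}$, and acts
freely on the connected dense set $c_{v,p}(\Delta^\circ\times\dd)$.

Every convergent sequence in $\ut_{v,p}$ has a subsequence that lifts to a
convergent sequence in $\Delta_p\times\dd$: choose lifts with
$\theta_k\in[0,1]$ for $k\in K$. Hence $c_{v,p}$ is a quotient map onto its
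image. Thus $\ut_{v,p}/(Q/L_p)$ and $U_p$ are quotients of $\Delta_p\times\dd$
by the same relation.\qed

\begin{thm}\label{toric}
The charts $\ut_{v,v}/(Q/L_v)$, with the form $\omega_0$, make $M_\Delta$ a
compact connected symplectic quasifold of dimension $2n$. Translation in
$\theta$ is an effective Hamiltonian action of $D=\dd/Q$. Its moment map
$[x,\theta]\mapsto x$ has image $\Delta$, and each fibre is a single orbit.
\end{thm}
\pf Let $v,w$ be vertices and $p=(v+w)/2$. The part of $\ut_{v,v}$ over
$U_v\cap U_w=U_p$ is defined by $z_j\ne0$ for $j\in J$. The substitution
$z_j=\sqrt{a_j}\,e^{2\pi i\theta_j}$, $j\in J$, is a $\dd$-equivariant covering
of this set by $\ut_{v,p}$, with deck group $L_v/L_p$. By Lemma~\ref{coords}
this covering is universal, and the group of lifts of $Q/L_v$ is $Q/L_p$. The
same holds at $w$.

Since $c_{v,p}$ and $c_{w,p}$ have the same fibres, there is a
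$\dd$-equivariant bijection $g\colon\ut_{v,p}\to\ut_{w,p}$ with
$g\circ c_{v,p}=c_{w,p}$. It lifts the change of charts. Denoting the
coordinates at $w$ by primes, we have
$$z'_k=e^{2\pi i(\theta'_k-\theta_k)}z_k\quad(k\in K),\qquad
a'_h=\ell_h(x(u))\quad(h\in I(w)\setminus K).$$
The vectors $(X_k)_{k\in K}$ belong to both bases. Hence the linear forms
$\theta'_k-\theta_k$, for $k\in K$, and $\theta'_h$, for
$h\in I(w)\setminus K$, vanish on $\dd_p$. They are therefore linear
combinations of the coordinates $(\theta_j)_{j\in J}$ of $\ut_{v,p}$. So $g$ is
smooth, and by symmetry it is a diffeomorphism.

Over $\Delta^\circ$, the maps $c_{v,p}$ and $c_{w,p}$ are local diffeomorphisms
with dense image. By (\ref{polar}), both pull the lifted form $\omega_0$ back
to $\Omega$, so $g$ is symplectic. Likewise $c_{v,v}^*\omega_0=\Omega$ over
$\Delta^\circ$, so $x(z)$ is a moment map for the rotation action of $\dd$ on
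$\ut_{v,v}$. The action of $D$ is thus Hamiltonian. The fibre over $x$ is the
orbit $\dd/(Q+\dd_x)$, which is free when $x\in\Delta^\circ$. Finally,
$M_\Delta$ is the image of the compact connected set $\Delta\times P$, where
$P$ is the closed parallelepiped spanned by $(X_j)_{j\in I(v)}$ for any vertex
$v$.\qed

\begin{rem}[Comparison with reduction]{\rm
Prato's space is $Z/N$, where
\begin{align*}
Z&=\{z\in\C^r:(|z_j|^2)_j=(\ell_j(x))_j\ \text{for some }x\in\Delta\},\\
N&=\{[t]\in\R^r/\Z^r:\textstyle\sum t_jX_j\in Q\}.
\end{align*}
Two points $(\sqrt{\ell_j(x)}\,e^{2\pi it_j})_j$ and
$(\sqrt{\ell_j(x)}\,e^{2\pi it'_j})_j$ lie in the same $N$-orbit exactly when
$\sum(t_j-t'_j)X_j\in Q+\dd_x$. This gives an equivariant bijection between
$Z/N$ and $M_\Delta$. Under it, our chart at $v$ completes $z\in\ut_{v,v}$ with
the real coordinates $\sqrt{\ell_j(x(z))}$, $j\notin I(v)$. This is the chart
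of the reduced space used in \cite{bp}. The added real coordinates contribute
nothing to $\omega_0$, so the symplectic forms also agree.}\qee
\end{rem}

\renewcommand{\refname}{\large References}
\end{document}
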